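\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cM{\mathcal M}
\newcommand\bE{\mathbb E}
\newcommand\bL{\mathbb L}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Well-posedness of the 2-D Incompressible Navier--Stokes Equations with Variable Viscosity in Critical Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\smallskip
Xu, Li and Zhai proved that the 2-D density-dependent Navier--Stokes system is locally well-posed for large data in $\dot B^{2/p}_{p,1}\times\dot B^{2/p-1}_{p,1}$, $1<p<4$, and globally well-posed when the viscosity is constant and the density variation is also in $L^p$. We give a short proof of the whole theorem which uses no Littlewood--Paley commutator estimate. The pressure is handled by the Leibniz rule and the Fredholm alternative. The global Lipschitz bound follows from the energy inequality and from maximal $L^q$ regularity for $q$ near $2$, which holds for any measurable density bounded above and away from zero. The argument also improves the double exponential bound on the global solution to $Ce^{Ct}$.

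\bigskip
\noindent{\bf Key Words:} Incompressible Navier--Stokes equations; Critical spaces; Fredholm alternative; Maximal regularity; Lagrangian coordinates.

\smallskip
\noindent{\bf AMS Subject Classification:} 35Q35; 76D03; 35B45.

\section{Introduction}

This paper concerns the Cauchy problem in $\R^2$ for an incompressible fluid whose viscosity depends on its density:
\begin{equation}\label{M1}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\diverg\big(2\mu(\rho)\cM(u)\big)+\nabla\Pi=0,\\
&\diverg u=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Pi$ the pressure, and $\cM(u)$ the symmetric part of $\nabla u$. The function $\mu$ is smooth and positive.

Weak solutions of finite energy are treated in \cite{Lions}, and the theory of strong solutions begins with \cite{LS}. Away from vacuum it is customary to put $a=\rho^{-1}-1$ and $\tilde\mu(a)=\mu(\rho)$. The system then reads
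\begin{equation}\label{M2}
\left\{\begin{aligned}
&\partial_ta+u\cdot\nabla a=0,\\
&\partial_tu+u\cdot\nabla u-(1+a)\big\{\diverg\big(2\tilde\mu(a)\cM(u)\big)-\nabla\Pi\big\}=0,\\
&\diverg u=0,\qquad(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}
It is invariant under $(a,u)\mapsto(a,\lambda u)(\lambda^2t,\lambda x)$, and the space $\dot B^{2/p}_{p,1}\times\dot B^{2/p-1}_{p,1}$ is critical for this scaling. Well-posedness in critical spaces was first obtained for small $a_0$ \cite{Da03,Ab,DM}. Large $a_0$ was reached in \cite{AGZ12} in dimension three, for constant viscosity. In the plane, Xu, Li and Zhai \cite[Theorem 1.1]{XLZ} proved the following result, with a weaker bound in place of \eqref{global}.

\begin{Theorem}\label{main}
Let $1<p<4$, $a_0\in\dot B^{2/p}_{p,1}(\R^2)$ and $u_0\in\dot B^{2/p-1}_{p,1}(\R^2)$, with $\diverg u_0=0$ and $1+a_0\ge\kappa>0$. Let $\tilde\mu$ be smooth and positive on an interval containing the closure of the range of $a_0$. Then, for some $T>0$, system \eqref{M2} has exactly one solution such that
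\begin{equation}\label{class}
\begin{gathered}
a\in C([0,T];\dot B^{2/p}_{p,1})\cap\widetilde L^\infty_T(\dot B^{2/p}_{p,1}),\qquad \nabla\Pi\in L^1_T(\dot B^{2/p-1}_{p,1}),\\
u\in C([0,T];\dot B^{2/p-1}_{p,1})\cap\widetilde L^\infty_T(\dot B^{2/p-1}_{p,1})\cap L^1_T(\dot B^{2/p+1}_{p,1}).
\end{gathered}
\end{equation}
If in addition $\tilde\mu$ is constant and $a_0\in B^{2/p}_{p,1}(\R^2)$, the solution is global, and there is a constant $C$ such that for all $t>0$
\begin{equation}\label{global}
\|a\|_{\widetilde L^\infty_t(B^{2/p}_{p,1})}+\|u\|_{\widetilde L^\infty_t(\dot B^{2/p-1}_{p,1})}+\|u\|_{L^1_t(\dot B^{2/p+1}_{p,1})}+\|\nabla\Pi\|_{L^1_t(\dot B^{2/p-1}_{p,1})}\le Ce^{Ct}.
\end{equation}
\end{Theorem}

The bound in \cite{XLZ} is $C\exp\{C\exp(Ct^{1/2})\}$. It follows from \eqref{global}, since $t\le2\exp(t^{1/2})$.

The proof in \cite{XLZ} estimates the pressure through commutator inequalities in several Besov spaces and a duality argument. It obtains existence by compactness, uniqueness by a separate Lagrangian argument, and global existence from energy estimates in $L^2$, $H^1$ and $H^2$. The closest later work on the local part is that of Burtea \cite{Bu}. He solves the Stokes system with variable coefficients in dimensions two and three, again by commutator estimates and duality, and combines the three-dimensional result with the Lagrangian fixed point of Danchin and Mucha \cite{DM}. A semigroup approach in dimension three, for constant viscosity, is due to Xu \cite{Xu}. The global results of \cite{AG,DW,AGZ23,HSWZ} allow rougher densities. They require $u_0\in L^2$, which Theorem \ref{main} does not when $p>2$.

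We keep the Lagrangian fixed point of \cite{DM,Bu} and replace the main estimates by three elementary arguments.

\begin{enumerate}
\item \emph{The pressure.} In the identity $b\nabla P=\nabla(bP)-P\nabla b$, the last term is a compact function of $P$. So the pressure operator is Fredholm of index zero. It is injective for $p\le2$ by the energy identity, and has dense range for $p>2$ by a Neumann series. This use of Fredholm theory is modelled on Iwaniec's treatment of the Beltrami equation \cite{Iw}; see \cite{CMO} for Besov spaces.

\item \emph{The Stokes system.} Once the pressure is known, a scalar heat operator remains. Its coefficient is frozen with a finite partition of unity. All error terms come from the Leibniz rule.

\item \emph{The global bound.} The perturbation argument of Bojarski \cite{Bo} and Meyers \cite{Me} applies to the coefficient of $\partial_tu$. It gives maximal $L^q$ regularity for some $q>2$ with no smallness or regularity of $\rho$. The energy inequality bounds $u$ in $L^4_{t,x}$, which is exactly what is needed to absorb the convection term. Hence $u$ is Lipschitz. The earlier uses of maximal $L^q$ regularity for rough densities that we have in mind, such as \cite{HPZ,DW}, take $\rho$ close to a constant.
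\end{enumerate}
We also borrow a frequency estimate for changes of variables from Vishik \cite{Vi}, the parameter trick of Angenent \cite{An}, and the splitting of $u$ into a heat flow and a finite energy part from \cite{XLZ}. No result of \cite{XLZ} or \cite{Bu} is used. Our elliptic estimate does not recover the polynomial dependence on the coefficient found in \cite[Proposition 3.1]{XLZ}, but Theorem \ref{main} does not need it.

Section 2 lists the textbook facts on which we rely and treats changes of variables. Section 3 contains the linear theory. The local part of Theorem \ref{main} is proved in Section 4, and the global part in Section 5.

\bigskip
\noindent{\bf Notations:} We write $f\lesssim g$ for $f\le Cg$. The Leray projector is $\cP$, and $\cQ=\mathrm{Id}-\cP$. We put $(Dv)^{ij}=\partial_jv^i$, and $(\diverg H)^j=\sum_i\partial_iH^{ij}$ for a matrix field $H$. The adjugate of a $2\times2$ matrix $H$ is $\adj H$; it is linear in $H$. Finally $\Omega_t=(0,t)\times\R^2$ and $\dot u=\partial_tu+u\cdot\nabla u$.

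\section{Preliminaries}

Let $\dot\Delta_j$ and $\dot S_j$ be the usual Littlewood--Paley operators. As in \cite{BCD}, homogeneous Besov spaces consist of distributions in $\mathcal S'_h$, and
$$
\|f\|_{\dot B^s_{m,1}}=\sum_j2^{js}\|\dot\Delta_jf\|_{L^m},\qquad
\|f\|_{\widetilde L^\infty_T(\dot B^s_{m,1})}=\sum_j2^{js}\|\dot\Delta_jf\|_{L^\infty_T(L^m)}.
$$
Fix $p\in(1,4)$ and an exponent $\ell>2$ with $|2/p-1|<2/\ell$. We take $\ell=p$ if $p>2$, and $\ell$ close to $2$ otherwise. Set
$$
X^k=\dot B^{2/p-1+k}_{p,1},\qquad X=X^0,\qquad Z=X^1,\qquad Y=\dot B^{2/\ell}_{\ell,1},\qquad\cA=\R\oplus Z.
$$
Let $E_T$ be the Banach space of those $v\in C([0,T];X)$ for which
$$
\|v\|_{E_T}=\|v(0)\|_X+\|\partial_tv\|_{L^1_T(X)}+\|v\|_{L^1_T(X^2)}<\infty.
$$
This norm controls those of $\widetilde L^\infty_T(X)$ and, by interpolation, $L^2_T(Z)$, uniformly in $T$.

We shall use the following standard facts. For (F1)--(F3) see \cite[Chapter 2]{BCD}.

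\medskip
\noindent{\bf(F1)} $X$, $Y$, $Z$ are Banach spaces in which $C_c^\infty$ is dense, and $Y$, $Z$ are algebras. The norm of $Z$ is invariant under dilations, up to a fixed factor. If $c\in\cA$ and $G$ is smooth near the closure of the range of $c$, then $G(c)\in\cA$. The projectors $\cP,\cQ$ are bounded on each $X^k$, and $\nabla:Z\to\cQ X$ is an isomorphism. We have $B^{2/p}_{p,1}=L^p\cap Z$ and the embeddings
$$
Z\subset Y\subset C_0,\qquad X^{1/2}\subset L^4,\qquad W^{1,q}\subset Y\quad(2<q\le\ell).
$$
Moreover $X\subset L^2$ if $p\le2$, and $H^2\subset Z$ if $p\ge2$.

\medskip
\noindent{\bf(F2)} $\|cf\|_X\lesssim\|c\|_Y\|f\|_X$. In particular $\cA$ acts on $X$.

This is the usual paraproduct estimate \cite[Theorems 2.47 and 2.52]{BCD}. The paraproducts $\dot T_cf$ and $\dot T_fc$ lie in $X$ because $c\in L^\infty$ and $0\le1/p-1/\ell<1/2$. The remainder lies in $\dot B^{2/n-1}_{n,1}\subset X$, where $1/n=\min\{1,1/p+1/\ell\}>1/2$. By density, the Leibniz rule holds in $X$ for products of elements of $\cA$.

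\medskip
\noindent{\bf(F3)} For a constant $c>0$, the map $v\mapsto(\partial_tv-c\Delta v,v(0))$ is an isomorphism from $E_T$ onto $L^1_T(X)\times X$. Its inverse is bounded uniformly in $T$ and locally uniformly in $c$. Also $\|e^{t\Delta}f\|_{L^r(\R_+;X^{k+2/r})}\lesssim\|f\|_{X^k}$ for $1\le r\le\infty$.

\medskip
\noindent{\bf(F4)} Let $w(t)=\int_0^te^{(t-s)\Delta}h(s)\,ds$, let $2\le q\le4$, and put $1/q^*=1/q-1/4$. Then, uniformly in $t$,
\begin{gather}
\|\partial_tw,\nabla^2w\|_{L^q(\Omega_t)}\lesssim\|h\|_{L^q(\Omega_t)},\label{MR}\\
\|\nabla w\|_{L^{q^*}(\Omega_t)}\lesssim\|h\|_{L^q(\Omega_t)}\quad(q<4),\qquad
\|w(t)\|_{L^\infty}\lesssim t^{1-2/q}\|h\|_{L^q(\Omega_t)}\quad(q>2).\label{Sob}
\end{gather}
Here \eqref{MR} is classical maximal regularity \cite[Chapter IV]{LSU}. The first bound in \eqref{Sob} follows from $\|\nabla e^{t\Delta}\|_{L^q\to L^{q^*}}\lesssim t^{-3/4}$ and the Hardy--Littlewood--Sobolev inequality in time. The second follows from $\|e^{t\Delta}\|_{L^q\to L^\infty}\lesssim t^{-1/q}$ and H\"older's inequality.

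\begin{Lemma}\label{emb}
The following inequalities hold.
\begin{itemize}
\item[\rm(i)] $\|f\|_X\lesssim\|f\|_{L^1}^{1/2}\|f\|_Z^{1/2}$.
\item[\rm(ii)] $\|f\|_X\lesssim\|f\|_{L^r}+\|f\|_{L^s}$ if $1\le r<2<s\le p$.
\item[\rm(iii)] $\|f\|_X\lesssim\|f\|_{L^1}+\|\nabla f\|_{L^r}$ if $1<r\le p$. In particular $\|fg\|_X\lesssim\|f\|_{H^1}\|g\|_{H^1}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Bernstein's inequality gives $2^{j(2/p-1)}\|\dot\Delta_jf\|_{L^p}\lesssim2^{j(2/r-1)}\|\dot\Delta_jf\|_{L^r}$ for $1\le r\le p$. In each case, use the first norm on the right for low frequencies and the second for high frequencies. In (i), optimize the splitting point. For the last claim, take $1<r<\min\{p,2\}$ and use $H^1\subset L^m$ for $2\le m<\infty$.
\end{proof}

\begin{Lemma}\label{lower}
Let $g\in X$. The operator $P\mapsto gP$ is compact from $Z$ to $X$. Moreover, for every $\varepsilon>0$,
$$
\|g\nabla v\|_X\le\varepsilon\|v\|_{X^2}+C_{g,\varepsilon}\|v\|_X.
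$$
\end{Lemma}
\begin{proof}
By (F2) and density we may assume $g\in C_c^\infty$. Let $(P_n)$ be bounded in $Z$. For each $m$, the sequence $(\dot S_mP_n)_n$ is bounded in $W^{1,\infty}$, and $\|P_n-\dot S_mP_n\|_{L^p}\lesssim2^{-2m/p}$. So a subsequence converges in $L^1_{loc}$. Along it, $gP_n$ is Cauchy in $L^1$ and bounded in $Z$, hence Cauchy in $X$ by Lemma \ref{emb}(i). The inequality follows from $\|g\nabla v\|_X\lesssim\|g\|_Z\|v\|_Z$ and $\|v\|_Z\le\|v\|_X^{1/2}\|v\|_{X^2}^{1/2}$.
\end{proof}

We turn to changes of variables. The adjugate $A$ of a Jacobian matrix satisfies $\diverg A=0$. Thus, if its entries are in $\cA$,
\begin{equation}\label{Piola}
\diverg(Av)=\tr(Dv\,A)\qquad\text{for }v\in Z.
\end{equation}

\begin{Lemma}\label{change}
Let $\Phi_t$, $0\le t\le T$, be measure preserving $C^1$ diffeomorphisms of $\R^2$. Assume that $\Phi$ and $D\Phi$ are continuous in $(t,y)$, that $\det D\Phi=1$, and that $|D\Phi|\le L$. Put $A=(D\Phi)^{-1}=\adj D\Phi$.
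\begin{itemize}
\item[\rm(i)] Composition with $\Phi^{\pm1}$ is bounded on $X$, $Y$ and $\widetilde L^\infty_T(X)$, with norm at most $CL$. On $X$ and $Y$ it is strongly continuous in $t$.
\item[\rm(ii)] If $D\Phi\in C([0,T];\R\oplus Y)$, composition with $\Phi^{\pm1}$ is also bounded and strongly continuous on $Z$, and
\begin{equation}\label{chain}
(\nabla g)\circ\Phi=A^T\nabla(g\circ\Phi)\qquad\text{for }g\in Z.
\end{equation}
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Since $|A|=|D\Phi|$, the inverse maps satisfy the same assumptions. For $1<m<\infty$ we claim that
$$
\big\|\dot\Delta_k\big((\dot\Delta_jf)\circ\Phi_t\big)\big\|_{L^m}\le CL\,2^{-|j-k|}\|\dot\Delta_jf\|_{L^m}.
$$
For $k\ge j$, Bernstein's inequality bounds the left side by $C2^{-k}L\|\nabla\dot\Delta_jf\|_{L^m}$, which proves the claim. The case $k<j$ follows by duality, because the adjoint of composition with $\Phi_t$ is composition with $\Phi_t^{-1}$.

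The regularity indices of $X$ and $Y$ lie in $(-1,1)$. Summing over $j$ and $k$, we see that $f\circ\Phi_t=\sum_j(\dot\Delta_jf)\circ\Phi_t$ defines a bounded operator on both spaces. It agrees with pointwise composition on $Y$ and on $X\cap L^m$. Taking the supremum in $t$ before summing gives the bound on $\widetilde L^\infty_T(X)$.

If $f\in C_c^\infty$, then $f\circ\Phi_t$ is continuous in $t$ with values in $C^1$, and its support stays in a fixed compact set. So it is continuous in $X$ and in $Y$. Strong continuity follows by density.

(ii) For $g\in C_c^\infty$ we have
$$
\nabla(g\circ\Phi)=(D\Phi)^T(\nabla g)\circ\Phi,\qquad\nabla(g\circ\Phi^{-1})=(A^T\nabla g)\circ\Phi^{-1}.
$$
By (i) and (F2), the right sides are continuous in $t$ with values in $X$, and are bounded there by $C\|g\|_Z$. We conclude by density.
\end{proof}

Density also gives $(cf)\circ\Phi=(c\circ\Phi)(f\circ\Phi)$ for $c\in\R\oplus Y$ and $f\in X$.

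\begin{Proposition}\label{flow}
Let $u,\nabla u\in L^1_T(Z)$ with $\diverg u=0$, and let $\Phi$ be the flow of $u$. Then $D\Phi\in W^{1,1}(0,T;\cA)$. For $g\in Z$ we have $g\circ\Phi^{-1}\in C([0,T];Z)$ and
$$
\|g\circ\Phi^{-1}\|_{\widetilde L^\infty_t(Z)}\le Ce^{CV(t)}\|g\|_Z,\qquad V(t)=\int_0^t\|\nabla u\|_Y\,ds.
$$
\end{Proposition}
\begin{proof}
The flow is $C^1$ and measure preserving, $|D\Phi|\le e^{CV}$, and
$$
\partial_tD\Phi=(Du\circ\Phi)D\Phi,\qquad D\Phi(0)=I.
$$
By Lemma \ref{change}(i), the coefficient $Du\circ\Phi$ is in $L^1_T(Y)$. Solving this linear equation in the Banach algebra $\R\oplus Y$ gives $D\Phi\in W^{1,1}(0,T;\R\oplus Y)$. Now Lemma \ref{change}(ii) applies. It gives the continuity of $g\circ\Phi^{-1}$ and shows that $Du\circ\Phi\in L^1_T(Z)$. The same equation, solved in $\cA$, gives the first assertion.

If $V(t)\le1$, this argument yields $\|\partial_tA\|_{L^1_t(Y)}\le C$. Hence
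$$
\|A^T\nabla g\|_{\widetilde L^\infty_t(X)}\le\|\nabla g\|_X+\|\partial_tA^T\,\nabla g\|_{L^1_t(X)}\lesssim\|g\|_Z.
$$
Since $\nabla(g\circ\Phi^{-1})=(A^T\nabla g)\circ\Phi^{-1}$, Lemma \ref{change}(i) gives the estimate in this case. In general, cut $[0,t]$ into at most $1+V(t)$ intervals on each of which $V$ increases by at most $1$, and iterate.
\end{proof}

\section{Linear systems with rough coefficients}

We begin with the equation $\diverg(b\nabla P)=\diverg F$ for the pressure.

\begin{Proposition}\label{ell}
Let $b\in\cA$ with $\inf b>0$. Then $P\mapsto\cQ(b\nabla P)$ is an isomorphism from $Z$ onto $\cQ X$.
\end{Proposition}
\begin{proof}
By the Leibniz rule,
$$
\cQ(b\nabla P)=\nabla(bP)-\cQ(P\nabla b).
$$
The map $P\mapsto\nabla(bP)$ is an isomorphism because $1/b\in\cA$. The last term is compact by Lemma \ref{lower}. So the operator is Fredholm of index zero, and it suffices to show that it is injective or that its range is dense.

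If $p\le2$, then $X\subset L^2$. Thus $\cQ(b\nabla P)=0$ implies $\int b|\nabla P|^2dx=0$, and $P=0$.

If $p>2$, put $M=\sup b$ and $\theta=1-b/M$, so that $\|\theta\|_{L^\infty}<1$. The projector $\cQ$ has norm $1$ on $L^2$ and is bounded on $L^r$ for $1<r<\infty$. By the Riesz--Thorin theorem, there are $r<2<s\le p$ such that $G\mapsto\cQ(\theta G)$ has norm less than $1$ on both $L^r$ and $L^s$. For $F\in C_c^\infty$, the series $G=M^{-1}\sum_{n\ge0}(\cQ\theta)^n\cQ F$ therefore converges in $L^r\cap L^s$. By Lemma \ref{emb}(ii) it converges in $\cQ X$. Its sum satisfies $\cQ(bG)=\cQ F$, so the range is dense.
\end{proof}

Estimates of the next kind were obtained in \cite{Da14} by frequency localization. We localize in space instead.

\begin{Lemma}\label{heat}
Let $\nu\in\cA$ with $\inf\nu>0$. There is a constant $C$ such that, for all $t>0$ and $v\in E_t$,
$$
\|v\|_{E_t}\le C\big(\|v(0)\|_X+\|\partial_tv-\nu\Delta v\|_{L^1_t(X)}+\|v\|_{L^1_t(Z)}\big).
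$$
\end{Lemma}
\begin{proof}
Let $\eta>0$. We claim that for each $x_0\in\R^2\cup\{\infty\}$ there is $\psi\in\R\oplus C_c^\infty$, equal to $1$ near $x_0$, such that $\|\psi(\nu-\nu(x_0))\|_Z\le\eta$.

Fix $\chi\in C_c^\infty$ equal to $1$ near $0$. Take $\psi=\chi((x-x_0)/r)$ if $x_0$ is finite, and $\psi=1-\chi(rx)$ if $x_0=\infty$. By dilation invariance, the linear maps $\nu\mapsto\psi(\nu-\nu(x_0))$ are bounded from $\cA$ to $Z$ uniformly in $r$. For $\nu\in\R\oplus C_c^\infty$ they tend to $0$ as $r\to0$. Indeed, in the first case $\chi(y)(\nu(x_0+ry)-\nu(x_0))\to0$ in $C_c^\infty$, and in the second case the product vanishes for small $r$. The claim follows by density.

Since $\R^2\cup\{\infty\}$ is compact, we obtain a finite partition of unity $\phi_k\in\R\oplus C_c^\infty$, cut-offs $\psi_k$ equal to $1$ near the support of $\phi_k$, and constants $\nu_k\in[\inf\nu,\sup\nu]$ with $\|\psi_k(\nu-\nu_k)\|_Z\le\eta$. The function $v_k=\phi_kv$ belongs to $E_t$ and solves
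$$
\partial_tv_k-\nu_k\Delta v_k=\psi_k(\nu-\nu_k)\Delta v_k+\phi_k(\partial_tv-\nu\Delta v)-\nu(2\nabla\phi_k\cdot\nabla v+v\Delta\phi_k).
$$
Apply (F3), whose constant depends only on $\inf\nu$ and $\sup\nu$. The first term on the right is absorbed if $\eta$ was chosen small enough. The last term is bounded in $X$ by $C_k\|v\|_Z$. Summing over $k$ completes the proof.
\end{proof}

Put $\bE_T=E_T\times L^1_T(Z)$. The following is the planar case of the linear theorem of \cite{Bu}, on a bounded time interval.

\begin{Proposition}\label{stokes}
Let $\rho,\mu\in\cA$ have positive infima, and let $0<T\le1$. Then
$$
\bL(v,P)=\big(\rho\,\partial_tv-\diverg(2\mu\cM(v))+\nabla P,\ \cQ v,\ \cP v(0)\big)
$$
is an isomorphism from $\bE_T$ onto $L^1_T(X)\times\cQ E_T\times\cP X$. The norm of $\bL^{-1}$ is bounded uniformly in $T$ and locally uniformly in $(\rho,\mu)\in\cA^2$.
\end{Proposition}
\begin{proof}
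We first show that $\|(v,P)\|_{\bE_T}\le C\|\bL(v,P)\|$, with $C$ independent of $T$. Replacing $v$ by $\cP v$, we may assume that $\diverg v=0$. Let $f$ be the first component of $\bL(v,P)$, and put $b=1/\rho$ and $\nu=b\mu$. Then
\begin{equation}\label{st1}
\partial_tv-\nu\Delta v+b\nabla P=b\big(f+2\cM(v)\nabla\mu\big).
\end{equation}
With $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\nabla^\perp\cdot v$, we have
$$
\nu\Delta v=\nabla^\perp(\nu\omega)-\omega\nabla^\perp\nu.
$$
The projector $\cQ$ annihilates $\partial_tv$ and $\nabla^\perp(\nu\omega)$. Hence
$$
\cQ(b\nabla P)=\cQ\big(bf+2b\cM(v)\nabla\mu-\omega\nabla^\perp\nu\big).
$$
Proposition \ref{ell}, Lemma \ref{lower} and \eqref{st1} now give, for every $\varepsilon>0$,
$$
\|P\|_Z+\|\partial_tv-\nu\Delta v\|_X\le C\|f\|_X+\varepsilon\|v\|_{X^2}+C_\varepsilon\|v\|_X.
$$
Insert this in Lemma \ref{heat}, interpolate $Z$ between $X$ and $X^2$, and take $\varepsilon$ small. For $t\le T$ we get
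$$
\|(v,P)\|_{\bE_t}\le C\Big(\|v(0)\|_X+\|f\|_{L^1_t(X)}+\int_0^t\|v\|_X\,ds\Big).
$$
Since $\|v(t)\|_X\le\|v\|_{E_t}$, Gronwall's lemma gives the desired estimate.

The operator $\bL$ depends continuously on $(\rho,\mu)\in\cA^2$, uniformly in $T$. So the constant in this estimate is locally bounded in $(\rho,\mu)$. In particular it is bounded on the segment joining $(1,1)$ to $(\rho,\mu)$. For $\rho=\mu=1$ the operator is onto by (F3). The method of continuity \cite[Theorem 5.2]{GT} shows that $\bL$ is onto.
\end{proof}

The last result of this section drives the global theory. Its coefficient may depend on time and need not be continuous.

\begin{Proposition}\label{meyers}
Let $\rho(t,x)$ be measurable, with $0<\delta M\le\rho\le M$. There is $q_0\in(2,4)$, independent of $t$, with the following property. Suppose that $2\le q\le q_0$, that $\partial_tw,\nabla^2w,f\in L^q(\Omega_t)$, and that
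$$
\rho\,\partial_tw-\Delta w+\nabla\pi=f,\qquad\diverg w=0,\qquad w(0)=0.
$$
Then $\|\partial_tw,\nabla^2w\|_{L^q(\Omega_t)}\le C\|f\|_{L^q(\Omega_t)}$, with $C$ independent of $t$.
\end{Proposition}
\begin{proof}
Put $\theta=1-\rho/M\in[0,1-\delta]$ and $z=M\partial_tw$. Then $M\partial_tw-\Delta w=\cP(f+\theta z)$. Extending $f+\theta z$ by zero, we have on $\Omega_t$
$$
z=N(f+\theta z),\qquad N=M\partial_t(M\partial_t-\Delta)^{-1}\cP.
$$
The symbol of $N$ is $\frac{iM\tau}{iM\tau+|\xi|^2}\cP(\xi)$, so $N$ has norm at most $1$ on $L^2(\R^3)$. By \eqref{MR} it is bounded on $L^4(\R^3)$. The Riesz--Thorin theorem provides $q_0\in(2,4)$ such that $\|N\|_{L^q\to L^q}\le1+\delta$ for $2\le q\le q_0$. Thus
$$
\|z\|_{L^q(\Omega_t)}\le(1+\delta)\|f\|_{L^q(\Omega_t)}+(1-\delta^2)\|z\|_{L^q(\Omega_t)},
$$
which bounds $z$. The bound on $\nabla^2w$ follows from $\Delta w=\cP(\rho\,\partial_tw-f)$.
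\end{proof}

\section{Local well-posedness of \eqref{M2}}

Put $\rho_0=1/(1+a_0)$ and $\mu_0=\tilde\mu(a_0)$. Both belong to $\cA$ and have positive infima. We normalize a pressure with $\nabla\Pi\in L^1_T(X)$ so that $\Pi\in L^1_T(Z)$. For $v\in E_T$, let
$$
\Phi_v(t,y)=y+\int_0^tv(s,y)\,ds,\qquad B_v=\int_0^t\adj Dv\,ds,\qquad A=\adj D\Phi_v=I+B_v.
$$
The Lagrangian form of \eqref{M2} is
\begin{equation}\label{Lag}
\left\{\begin{aligned}
&\rho_0\partial_tv-\diverg\big(\mu_0A(Dv\,A+(Dv\,A)^T)\big)+A^T\nabla P=0,\\
&\diverg(Av)=0,\qquad v(0)=u_0.
\end{aligned}\right.
\end{equation}

\begin{Lemma}\label{equiv}
{\rm(i)} Let $(a,u,\nabla\Pi)$ solve \eqref{M2} in the class \eqref{class}, and let $\Phi$ be the flow of $u$. Then $u\in E_T$ and $a=a_0\circ\Phi^{-1}$. The pair $(v,P)=(u,\Pi)\circ\Phi$ belongs to $\bE_T$ and solves \eqref{Lag}, and $\Phi=\Phi_v$.

{\rm(ii)} Let $(v,P)\in\bE_T$ solve \eqref{Lag}, with $\|Dv\|_{L^1_T(L^\infty)}\le1/2$. Then $(a,u,\Pi)=(a_0,v,P)\circ\Phi_v^{-1}$ solves \eqref{M2} in the class \eqref{class}.
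\end{Lemma}
\begin{proof}
(i) Since $u$ is Lipschitz in $x$, the transport equation gives $a=a_0\circ\Phi^{-1}$. The momentum equation and (F2) give $\partial_tu\in L^1_T(X)$. By Proposition \ref{flow}, Lemma \ref{change} applies and $D\Phi\in C([0,T];\cA)$. Hence $v\in C([0,T];X)$ and $P\in L^1_T(Z)$, while $Dv=(Du\circ\Phi)D\Phi\in L^1_T(Z)$.

The classical chain rule gives $\partial_t(\dot S_nu\circ\Phi)=\big((\partial_t+u\cdot\nabla)\dot S_nu\big)\circ\Phi$. Letting $n\to\infty$, we get $\partial_tv=\dot u\circ\Phi$ in $L^1_T(X)$. By \eqref{chain} and \eqref{Piola},
$$
Du\circ\Phi=Dv\,A,\qquad(\nabla\Pi)\circ\Phi=A^T\nabla P,\qquad(\diverg H)\circ\Phi=\diverg\big(A(H\circ\Phi)\big)\quad(H\in Z).
$$
So composition with $\Phi$ turns \eqref{M1} into \eqref{Lag}.

(ii) Write $\Phi=\Phi_v$. By \eqref{Piola}, $\partial_t\det D\Phi=\tr(Dv\,A)=0$. Moreover $|D\Phi-I|\le1/2$. Thus each $\Phi_t$ is a measure preserving diffeomorphism, and $D\Phi\in C([0,T];\cA)$. Lemma \ref{change} gives $u\in C([0,T];X)$, $\Pi\in L^1_T(Z)$ and $Du=(Dv\,A)\circ\Phi^{-1}\in L^1_T(Z)$. In particular $\diverg u=0$, and $\Phi$ is the flow of $u$.

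Regularizing $v$ by $\dot S_n$ as above, we find $\dot u=(\partial_tv)\circ\Phi^{-1}$. Hence $u\in E_T\subset\widetilde L^\infty_T(X)$. The function $a$ solves the transport equation, and has the regularity \eqref{class} by Proposition \ref{flow}. The identities in (i) turn \eqref{Lag} back into \eqref{M1}.
\end{proof}

\subsection{Local existence}\label{exist}

Let $T\le1$, and let $\bL$ be the operator of Proposition \ref{stokes} with coefficients $(\rho_0,\mu_0)$. For $U=(v,P)\in\bE_T$, system \eqref{Lag} is equivalent to
$$
U=\Theta(U):=\bL^{-1}\big(f(U),g(U),u_0\big),
$$
where
\begin{align*}
f(U)&=-B_v^T\nabla P+\diverg\Big(\mu_0\big(A(Dv\,A+(Dv\,A)^T)-2\cM(v)\big)\Big),\\
g(U)&=-\cQ(B_vv).
\end{align*}
As $B_v$ is linear in $v$, the map $f$ is a sum of quadratic and cubic terms, and $g$ is quadratic. We estimate them with the seminorm
$$
[U]_T=\|\partial_tv\|_{L^1_T(X)}+\|v\|_{L^1_T(X^2)}+\|v\|_{L^2_T(Z)}+\|P\|_{L^1_T(Z)}.
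$$
For a fixed $U$, it tends to $0$ with $T$. On the subspace $\{v(0)=0\}$ it is equivalent to the norm of $\bE_T$, uniformly in $T$.

We have $\|B_v\|_{L^\infty_T(Z)}\lesssim[U]_T$. By (F1) and (F2), each multilinear term of $f$ is therefore bounded in $L^1_T(X)$ by the product of the seminorms of its arguments. As for $g$, the field $B_vv'$ vanishes at $t=0$, and by \eqref{Piola}
$$
\partial_t(B_vv')=(\adj Dv)v'+B_v\partial_tv',\qquad\diverg(B_vv')=\tr(Dv'\,B_v).
$$
The first expression is bounded in $L^1_T(X)$, and the second in $L^1_T(Z)$, by $C[U]_T[U']_T$. Hence $\|\cQ(B_vv')\|_{E_T}\lesssim[U]_T[U']_T$. Proposition \ref{stokes} now gives
\begin{equation}\label{contr}
[\Theta(U)-\Theta(U')]_T\le C_1\big([U]_T+[U']_T\big)[U-U']_T\qquad\text{if }[U]_T,[U']_T\le1,
\end{equation}
with $C_1$ independent of $T$.

Fix $\varepsilon\le1/2$ so small that $8C_1\varepsilon\le1$, and that $[U]_T\le2\varepsilon$ implies $\|Dv\|_{L^1_T(L^\infty)}\le1/2$. Let $U_L=\Theta(0)=\bL^{-1}(0,0,u_0)$, defined on $[0,1]$, and choose $T$ with $[U_L]_T<\varepsilon$. By \eqref{contr}, $\Theta$ maps the complete metric space
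$$
\{U\in\bE_T:\ v(0)=u_0,\ [U]_T\le2\varepsilon\}
$$
into itself, with Lipschitz constant $1/2$. Its fixed point solves \eqref{Lag}, and Lemma \ref{equiv}(ii) yields a solution of \eqref{M2}.

The constant $C_1$ is locally uniform in $(\rho_0,\mu_0)$, and $U_L\in\bE_1$ depends continuously on $(\rho_0,\mu_0,u_0)\in\cA^2\times\cP X$. So the same $T$ serves for all nearby data.

\subsection{Uniqueness}

Consider two solutions in the class \eqref{class} with the same data. By Lemma \ref{equiv}(i), their Lagrangian versions $U,U'$ are fixed points of $\Theta$. For small $t$ we have $[U]_t,[U']_t\le2\varepsilon$, and \eqref{contr} forces $U=U'$ on $[0,t]$. The flows then agree, and so do the two solutions. By continuity, the largest interval starting at $0$ on which they agree is closed. Repeating the argument at its endpoint shows that it is all of $[0,T]$.

\section{Global well-posedness of \eqref{M2} with constant viscosity}

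Assume now that $\tilde\mu$ is constant and that $a_0\in L^p\cap Z$. After rescaling time, velocity and pressure, we may take $\tilde\mu=1$. Let $[0,T^*)$ be the maximal interval of existence.

\subsection{Regularity at positive times}

The next result is only qualitative. It serves to justify the computations that follow.

\begin{Proposition}\label{smooth}
On every compact interval $J\subset(0,T^*)$,
$$
u\in C(J;X\cap X^2),\qquad\dot u\in L^\infty(J;X)\cap L^4(J\times\R^2).
$$
\end{Proposition}
\begin{proof}
Let $U=(v,P)$ be the fixed point found in Section \ref{exist}. For $\lambda$ near $1$, define $\Theta_\lambda$ like $\Theta$, but replace $B_v$ by $\lambda B_v$ everywhere and add $(1-\lambda^{-1})\rho_0\partial_tv$ to $f$. For $\lambda\le1$, the function $U^\lambda(t)=U(\lambda t)$ is a fixed point of $\Theta_\lambda$, and it tends to $U$ in $\bE_T$ as $\lambda\uparrow1$.

The map $(\lambda,W)\mapsto\Theta_\lambda(W)$ is smooth on the affine space of those $W\in\bE_T$ with initial velocity $u_0$. By \eqref{contr}, its derivative in $W$ at $(1,U)$ has norm at most $1/2$. By the implicit function theorem, the fixed point near $U$ is unique and depends smoothly on $\lambda$. So $\lambda\mapsto U^\lambda\in\bE_T$ has a left derivative at $1$. This means that $t\,\partial_tv\in E_T$.

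Consequently, on $[\delta,T]$ with $\delta>0$, we have $v\in C(X\cap X^2)$ and
$$
\partial_tv\in C(X)\cap L^1(X^2)\subset L^4(X^{1/2})\subset L^4(L^4).
$$
Since $Du=(Dv\,A)\circ\Phi^{-1}$ and $\dot u=(\partial_tv)\circ\Phi^{-1}$, Lemma \ref{change} gives the assertion on $[\delta,T]$.

Finally, $(\rho,u)$ is continuous in time with values in $\cA\times X$, and the existence time is locally uniform in the data. So every $t\in(0,T^*)$ is an interior point of an interval of existence starting at some earlier time. By uniqueness, the above argument applies near $t$.
\end{proof}

It suffices to prove \eqref{global} starting from a fixed positive time. We take that time as the new origin, so that the conclusion of Proposition \ref{smooth} holds on $[0,t]$ for every $t<T^*$. From now on, constants may depend on the data but not on $t$.

Since $\rho$ is transported by a measure preserving flow, and $1-\rho=\rho a$,
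\begin{equation}\label{rho}
C^{-1}\le\rho\le C,\qquad\|1-\rho(t)\|_{L^r}\le C\quad(p\le r\le\infty).
\end{equation}
Write $u=u_F+w$ with $u_F=e^{t\Delta}u(0)$. As $u(0)\in X\cap X^2$, (F3) shows that $u_F\in L^r(\R_+;X^s)$ whenever $0\le s-2/r\le2$. By the embeddings in (F1), on the whole half-line,
\begin{equation}\label{uF}
\begin{gathered}
u_F\in L^4(L^4)\cap L^\infty(L^\infty)\cap L^2(Z),\qquad\Delta u_F\in L^1(L^4)\cap L^4(L^4),\\
\nabla u_F\in L^{4/3}(L^4)\cap L^4(L^4)\cap L^\infty(L^\infty)\cap L^1(Z).
\end{gathered}
\end{equation}
If $p\le2$, then also $u_F\in L^\infty(H^2)$ and $\Delta u_F\in L^2(L^2)$.

The remainder $w$ satisfies
\begin{equation}\label{h}
\partial_tw-\Delta w=\cP h,\quad\nabla\Pi=\cQ h,\quad w(0)=0,\qquad h=(1-\rho)\dot u-u\cdot\nabla u.
\end{equation}
For $t<T^*$, Proposition \ref{smooth} and \eqref{rho} give $h\in L^2(\Omega_t)\cap L^4(\Omega_t)$. By \eqref{MR}, the functions $\partial_tw$, $\nabla^2w$ and $\nabla\Pi$ belong to the same space. Thus all the norms estimated below are finite on $[0,t]$.

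\subsection{Estimates in $L^2$ and $L^q$}

\begin{Lemma}\label{energy}
We have $\|w\|_{L^\infty(0,T^*;L^2)}+\|\nabla w\|_{L^2(\Omega_{T^*})}+\|u\|_{L^4(\Omega_{T^*})}\le C$.
\end{Lemma}
\begin{proof}
The equation for $w$ can be written as
$$
\rho(\partial_t+u\cdot\nabla)w-\Delta w+\nabla\Pi=G-\rho\,w\cdot\nabla u_F,\qquad G=(1-\rho)\Delta u_F-\rho\,u_F\cdot\nabla u_F.
$$
By \eqref{rho} and \eqref{uF}, $G$ is bounded in $L^1(0,T^*;L^2)$. Testing with $w$ and using the transport equation gives
$$
\frac12\frac d{dt}\|\sqrt\rho\,w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\le\|\nabla u_F\|_{L^\infty}\|\sqrt\rho\,w\|_{L^2}^2+C\|G\|_{L^2}\|\sqrt\rho\,w\|_{L^2}.
$$
Gronwall's lemma bounds the first two norms. The third is bounded by \eqref{uF} and Ladyzhenskaya's inequality $\|w\|_{L^4}^2\lesssim\|w\|_{L^2}\|\nabla w\|_{L^2}$.
\end{proof}

Fix $q=\min\{q_0,\ell\}\in(2,4)$, with $q_0$ from Proposition \ref{meyers}.

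\begin{Lemma}\label{Lq}
For $m=2$ and $m=q$ we have
\begin{equation}\label{Lm}
\|\partial_tw,\nabla^2w,u\cdot\nabla u\|_{L^m(\Omega_{T^*})}\le C.
\end{equation}
Moreover, for $t<T^*$,
\begin{equation}\label{Lip}
\|u(t)\|_{L^\infty}+\int_0^t\|\nabla u\|_Y\,ds\le C(1+t).
\end{equation}
\end{Lemma}
\begin{proof}
This time we write
$$
\rho\,\partial_tw-\Delta w+\nabla\Pi=(1-\rho)\Delta u_F-\rho\,u\cdot\nabla u_F-\rho\,u\cdot\nabla w.
$$
Recall that $1/m=1/4+1/m^*$, with $4\le m^*<\infty$. By \eqref{rho}, \eqref{uF} and Lemma \ref{energy}, the first two terms on the right are bounded in $L^m(\Omega_{T^*})$ by
$$
\|1-\rho\|_{L^\infty(L^{m^*})}\|\Delta u_F\|_{L^m(L^4)}+C\|u\|_{L^4(\Omega_{T^*})}\|\nabla u_F\|_{L^{m^*}(\Omega_{T^*})}\le C.
$$
Put $y(t)=\|\nabla w\|_{L^{m^*}(\Omega_t)}$. Proposition \ref{meyers} and \eqref{Sob} give
\begin{equation}\label{key}
\|\partial_tw,\nabla^2w\|_{L^m(\Omega_t)}+y(t)\le C_2\big(1+\|u\cdot\nabla w\|_{L^m(\Omega_t)}\big).
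\end{equation}
By Lemma \ref{energy}, there is a finite partition $0=t_0<\dots<t_n=T^*$ such that $C_2\|u\|_{L^4((t_k,t_{k+1})\times\R^2)}\le1/2$ for each $k$. For $t_k\le t<t_{k+1}$, \eqref{key} and H\"older's inequality give
$$
y(t)\le C_2+C\,y(t_k)+\tfrac12y(t).
$$
By induction on $k$, $y$ is bounded on $[0,T^*)$. Hence $u\cdot\nabla w$ is bounded in $L^m(\Omega_{T^*})$, and \eqref{Lm} follows from \eqref{key}.

The case $m=2$ gives $\nabla w\in L^4(\Omega_{T^*})$, and Lemma \ref{energy} gives $\nabla w\in L^2(\Omega_{T^*})$. Therefore $\nabla w\in L^q(0,T^*;W^{1,q})\subset L^q(0,T^*;Y)$. Also $\|w(t)\|_{L^\infty}\lesssim t^{1-2/q}$ by \eqref{Sob}. Together with \eqref{uF}, this proves \eqref{Lip}.
\end{proof}

Proposition \ref{flow}, \eqref{Lip} and the conservation of $\|a\|_{L^p}$ now give the bound on the density:
\begin{equation}\label{dens}
\|a\|_{\widetilde L^\infty_t(B^{2/p}_{p,1})}+\|1-\rho\|_{L^\infty_t(Z)}\le Ce^{Ct}.
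\end{equation}
For $p>2$ no further estimate is needed. For $p\le2$ we need a derivative of $\partial_tu$. It comes from a linear energy estimate, because in that case $\nabla\rho\in L^2$.

\begin{Lemma}\label{ut}
If $p\le2$, then $\|\partial_tu\|_{L^2_t(H^1)}\le Ce^{Ct}$ for $t<T^*$.
\end{Lemma}
\begin{proof}
For small $\tau>0$ write $f^\tau(t)=f(t+\tau)$ and $\delta f=(f^\tau-f)/\tau$. The field $z=\delta u$ is divergence free and solves
$$
\rho(\partial_t+u\cdot\nabla)z-\Delta z+\nabla\delta\Pi=-\rho\,z\cdot\nabla u^\tau-(\delta\rho)\,\dot u^\tau.
$$
Since $\partial_t\rho=-u\cdot\nabla\rho$ and $X\subset L^2$, \eqref{Lip} and \eqref{dens} give $\|\delta\rho(t)\|_{L^2}\le Ce^{Ct}$. Test the equation with $z$ and use $H^1\subset L^{2q/(q-2)}$:
$$
\frac12\frac d{dt}\|\sqrt\rho\,z\|_{L^2}^2+\|\nabla z\|_{L^2}^2\le\|\nabla u^\tau\|_{L^\infty}\|\sqrt\rho\,z\|_{L^2}^2+Ce^{Ct}\|\dot u^\tau\|_{L^q}\|z\|_{H^1}.
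$$
The function $\dot u=\Delta u_F+\partial_tw+u\cdot\nabla u$ lies in $L^q(\Omega_{T^*})$, by \eqref{Lm} and the bounds on $u_F$. Moreover $\|z(0)\|_{L^2}\le\|\partial_tu\|_{L^\infty(0,\tau;L^2)}\le C$ by Proposition \ref{smooth}. Young's inequality, Gronwall's lemma and \eqref{Lip} yield $\|z\|_{L^2_t(H^1)}\le Ce^{Ct}$, uniformly in $\tau$. Now let $\tau\to0$.
\end{proof}

\subsection{Proof of the global part of Theorem \ref{main}}

The function $h$ in \eqref{h} equals $(1-\rho)\partial_tu-\rho\,u\cdot\nabla u$. We claim that
\begin{equation}\label{hX}
\|h\|_{L^1_t(X)}\le Ce^{Ct}\qquad\text{for }t<T^*.
\end{equation}
If $p>2$, then $q\le p$. We split $\partial_tu=\Delta u_F+\partial_tw$ and apply Lemma \ref{emb}(ii), with exponents $4/3$ and $q$, to $(1-\rho)\partial_tw$. By \eqref{rho}, (F2) and $H^2\subset Z$,
$$
\|h\|_X\lesssim\|\partial_tw\|_{L^2}+\|\partial_tw\|_{L^q}+\|\rho\|_{\cA}\big(\|\nabla u_F\|_Z+\|u_F\|_Z^2+\|w\|_{H^2}^2\big).
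$$
If $p\le2$, Lemma \ref{emb}(iii) and (F2) give
$$
\|h\|_X\lesssim\|1-\rho\|_{H^1}\|\partial_tu\|_{H^1}+\|\rho\|_{\cA}\|u\|_{H^2}^2.
$$
In both cases \eqref{hX} follows from \eqref{rho}, \eqref{dens}, the bounds on $u_F$, and Lemmas \ref{energy}--\ref{ut}.

Since $\partial_tu-\Delta u=\cP h$ and $\nabla\Pi=\cQ h$, (F3) now yields
$$
\|u\|_{E_t}+\|\nabla\Pi\|_{L^1_t(X)}\le Ce^{Ct}.
$$
Together with \eqref{dens}, this is \eqref{global} for $t<T^*$.

Suppose that $T^*<\infty$. Then $u\in E_{T^*}$, and Proposition \ref{flow} gives $a\in C([0,T^*];Z)$. The function $a(T^*)$ has the same range as $a_0$. So the local result, applied at time $T^*$, continues the solution, which contradicts maximality. Hence $T^*=\infty$, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Ab} H. Abidi, \emph{\'Equation de Navier--Stokes avec densit\'e et viscosit\'e variables dans l'espace critique}, Rev. Mat. Iberoam. {\bf 23} (2007) 537--586.

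\bibitem{AG} H. Abidi, G. Gui, \emph{Global well-posedness for the 2-D inhomogeneous incompressible Navier--Stokes system with large initial data in critical spaces}, arXiv:1908.02216.

\bibitem{AGZ12} H. Abidi, G. Gui, P. Zhang, \emph{On the wellposedness of three-dimensional inhomogeneous Navier--Stokes equations in the critical spaces}, Arch. Ration. Mech. Anal. {\bf 204} (2012) 189--230.

\bibitem{AGZ23} H. Abidi, G. Gui, P. Zhang, \emph{On the global existence and uniqueness of solution to 2-D inhomogeneous incompressible Navier--Stokes equations in critical spaces}, arXiv:2312.03990.

\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990) 91--107.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. {\bf 343}, Springer, 2011.

\bibitem{Bo} B. Bojarski, \emph{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. {\bf 43} (1957) 451--503.

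\bibitem{Bu} C. Burtea, \emph{Optimal well-posedness for the inhomogeneous incompressible Navier--Stokes system with general viscosity}, Anal. PDE {\bf 10} (2017) 439--479; arXiv:1608.02378.

\bibitem{CMO} V. Cruz, J. Mateu, J. Orobitg, \emph{Beltrami equation with coefficient in Sobolev and Besov spaces}, arXiv:1204.3794.

\bibitem{Da03} R. Danchin, \emph{Density-dependent incompressible viscous fluids in critical spaces}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 133} (2003) 1311--1334.

\bibitem{Da14} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier {\bf 64} (2014) 753--791.

\bibitem{DM} R. Danchin, P.B. Mucha, \emph{A Lagrangian approach for the incompressible Navier--Stokes equations with variable density}, Comm. Pure Appl. Math. {\bf 65} (2012) 1458--1480.

\bibitem{DW} R. Danchin, S. Wang, \emph{Global unique solutions for the inhomogeneous Navier--Stokes equation with only bounded density, in critical regularity spaces}, arXiv:2201.11011.

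\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, \emph{Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density}, preprint, 2024.

\bibitem{HPZ} J. Huang, M. Paicu, P. Zhang, \emph{Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity}, Arch. Ration. Mech. Anal. {\bf 209} (2013) 631--682.

\bibitem{Iw} T. Iwaniec, \emph{$L^p$-theory of quasiregular mappings}, in: Quasiconformal Space Mappings, Lecture Notes in Math. {\bf 1508}, Springer, 1992, 39--64.

\bibitem{LS} O.A. Ladyzhenskaya, V.A. Solonnikov, \emph{The unique solvability of an initial-boundary value problem for viscous incompressible inhomogeneous fluids}, J. Soviet Math. {\bf 9} (1978) 697--749.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

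\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 1. Incompressible Models}, Oxford University Press, 1996.

\bibitem{Me} N.G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa {\bf 17} (1963) 189--206.

\bibitem{Vi} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. {\bf 145} (1998) 197--214.

\bibitem{Xu} H. Xu, \emph{Maximal $L^1$ regularity for solutions to inhomogeneous incompressible Navier--Stokes equations}, arXiv:2103.11513.

\bibitem{XLZ} H. Xu, Y. Li, X. Zhai, \emph{On the well-posedness of 2-D incompressible Navier--Stokes equations with variable viscosity in critical spaces}, arXiv:1510.08196.

\end{thebibliography}
\end{document}
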